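\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{Fa}[thm]{Fact}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\sei}{sei}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
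\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}

\begin{document}

\begin{center}
{\large\bf Semidualizing Bimodules in Flat Families\\ and Self-Extensions over Hecke Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip
{\leftskip10truemm \rightskip10truemm \noindent
Let $A$ be a symmetric algebra which is a fibre of a finite flat family of algebras over a noetherian ring. We prove that the number of self-extension groups needed to detect projective $A$-modules is at most two, or else is bounded by the corresponding numbers for the fibres in codimension at most one. For a semidualizing bimodule over $A$, the failure of the left-right symmetry of the semi-tilting property is cut out in the family by a single equation. As an application, let $n\geqslant3$ and let $H$ be the Hecke algebra of the symmetric group $S_n$ over any field, with any non-zero parameter. We show that every non-projective finitely generated $H$-module has a non-zero self-extension in some degree between $1$ and $2n-3$, and that this bound is sharp.\par}

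\section{\bf Introduction}

Semidualizing bimodules over associative rings were defined by Holm and White in \cite{HW}. Tang and Huang \cite{TH} called such a bimodule left or right semi-tilting if its projective dimension is finite on that side, and they related these conditions to the Bass injective dimension. The assertion that the two conditions agree over artin algebras is the Wakamatsu tilting conjecture. Over a self-injective algebra it amounts to the second conjecture of Tachikawa \cite{T}, namely that a module without self-extensions of positive degree is projective. In 2026 this conjecture was disproved, even for symmetric algebras, in \cite{O}; see \cite{EM} for its relation to the other homological conjectures.

Two questions remain. For which algebras is the conjecture true, and how many self-extension groups are then needed? In the commutative Gorenstein case the conjecture is open, and B\"ohmler and Marczinzik \cite{BM} showed that two groups do not always suffice, contrary to \cite[Theorem 4.6]{LH}. We do not settle the commutative case. We prove that for symmetric algebras both questions reduce to codimension one in any flat family, and we use this to obtain a sharp bound for the Hecke algebras of the symmetric groups.

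The ingredients have a long history. The lifting of modules goes back to Green \cite{G1}; see also \cite{ADS}. The use of the map $M^*\otimes M\to\End(M)$ in codimension one goes back to Auslander \cite{Au}. Araya \cite{A} reduced the Auslander-Reiten conjecture for commutative Gorenstein rings to codimension one, and versions for algebras were given in \cite{BMS}. Our reduction is close to theirs. Its additional features are that the base ring is arbitrary and that the range of vanishing does not grow with its dimension. For Hecke algebras of type $A$ in characteristic zero, Tachikawa's conjecture follows from the finite generation theorem of Linckelmann \cite{L}.

The paper is organized as follows.

In Section 2, we fix the terminology and define the self-extension index $\sei A$ of a finite-dimensional algebra $A$.

In Section 3, we show that a semidualizing bimodule extends over every finite flat deformation of one of its two algebras.

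In Section 4, we attach a discriminant to a lifted module. We deduce our main result (Theorem \ref{thm:main}): if $\Lambda$ is a finite flat algebra over a commutative noetherian ring and its fibre $\Lambda(\fp)$ is symmetric, then
$$\sei\Lambda(\fp)\leqslant\sup\{2,\ \sei\Lambda(\fq)\mid \fq\subseteq\fp,\ \height\fq\leqslant1\}.$$
We give consequences for semi-tilting bimodules and for commutative Gorenstein algebras.

In Section 5, we prove that the Hecke algebra of $S_n$ with $n\geqslant3$ has self-extension index at most $2n-3$, over every field and for every non-zero parameter. Equality occurs for each $n$.

\section{\bf Preliminaries}

In this section $A$ is a finite-dimensional algebra over a field $K$, and $\md A$ is the category of finitely generated left $A$-modules. We write
$$D=\Hom_K(-,K),\qquad(-)^*=\Hom_A(-,A),\qquad\nu=D(-)^*.$$
For $M\in\md A$ there is the evaluation map
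$$\sigma_M:M^*\otimes_AM\to\End_A(M),\qquad\sigma_M(f\otimes m)(x)=f(x)m.$$
We write $\sHom$ for homomorphisms modulo those factoring through projective modules, and $\Omega$ for the syzygy functor. The following facts are standard; see \cite[Chapter IV]{ARS}.

\begin{Fa}\label{fa:basic}
Let $M\in\md A$.
\begin{enumerate}
\item The cokernel of $\sigma_M$ is $\sEnd_A(M)$. The module $M$ is projective if and only if $\sigma_M$ is surjective, and then $\sigma_M$ is bijective.
\item $D\Tor_i^A(M^*,M)\cong\Ext^i_A(M,\nu M)$ for any $i\geqslant0$.
\item If $A$ is symmetric, then $\nu M\cong M$ and $\sHom_A(M,\Omega M)\cong D\sEnd_A(M)$.
\end{enumerate}
\end{Fa}

\begin{df}[\cite{HW,TH}]
Let $B$ be a finite-dimensional $K$-algebra. A finite-dimensional bimodule ${}_A\omega_B$ is \textbf{semidualizing} if both homothety maps
$$A\to\End_{B^{op}}(\omega),\qquad B\to\End_A(\omega)^{op}$$
are bijective and $\Ext_A^{\geqslant1}(\omega,\omega)=0=\Ext^{\geqslant1}_{B^{op}}(\omega,\omega)$. It is \textbf{left} (resp. \textbf{right}) \textbf{semi-tilting} if moreover $\pd_A\omega<\infty$ (resp. $\pd_{B^{op}}\omega<\infty$).
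\end{df}

\begin{lem}\label{lem:generator}
Let $A$ be self-injective, $\omega\in\md A$ and $B=\End_A(\omega)^{op}$. Then ${}_A\omega_B$ is semidualizing if and only if ${}_A\omega$ is a generator and $\Ext_A^{\geqslant1}(\omega,\omega)=0$. In this case it is right semi-tilting, and it is left semi-tilting if and only if ${}_A\omega$ is projective.
\end{lem}

\begin{proof}
A semidualizing bimodule is faithful over $A$, so $A$ embeds in a finite direct sum of copies of $\omega$. The embedding splits, and $\omega$ is a generator. Conversely, a generator is projective over its endomorphism ring and has the double centralizer property. Finally, a module of finite projective dimension over a self-injective algebra is projective.
\end{proof}

\begin{df}
For $1\leqslant N\leqslant\infty$, we say that $A$ satisfies $(\mathrm T_N)$ if the following holds for every field extension $L$ of $K$: a module $M\in\md(L\otimes_KA)$ with $\Ext^i(M,M)=0$ for all integers $1\leqslant i\leqslant N$ is projective. The \textbf{self-extension index} $\sei A$ is the least finite $N$ for which $A$ satisfies $(\mathrm T_N)$, and is $\infty$ if there is none.
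\end{df}

Thus, for self-injective $A$, the condition $(\mathrm T_\infty)$ is Tachikawa's second conjecture for all scalar extensions of $A$. Extension of the ground field commutes with $\Ext$ and reflects projectivity, so it suffices to consider algebraically closed fields $L$.

Let $\cO$ be a commutative noetherian ring. By a \textbf{family} over $\cO$ we mean an $\cO$-algebra $\Lambda$ which is finitely generated and projective as an $\cO$-module. For an $\cO$-module $X$ and a commutative $\cO$-algebra $T$ we put $X_T=T\otimes_{\cO}X$. The \textbf{fibre} at $\fp\in\Spec\cO$ is $X(\fp)=X_{\kappa(\fp)}$, where $\kappa(\fp)$ is the residue field. A \textbf{lattice} is a $\Lambda$-module which is finitely generated and projective over $\cO$.

\section{\bf Lifting Semidualizing Bimodules}

In this section $(\cO,\fm,k)$ is a complete noetherian local ring, $\Lambda$ is a family over $\cO$, and $A=\Lambda(\fm)$. We abbreviate $X(\fm)$ to $\overline X$. We begin with the following observation.

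\begin{lem}\label{lem:three}
Let $C'\xrightarrow{f}C\xrightarrow{g}C''$ be a complex of finitely generated free $\cO$-modules which is exact modulo $\fm$. Then it is exact after any base change. The kernel of $f$ and the cokernel of $g$ are free, and their formation commutes with base change.
\end{lem}

\begin{proof}
If the matrix of $f$ or of $g$ has a unit entry, we can split off a summand $\cO\xrightarrow{1}\cO\to0$ or $0\to\cO\xrightarrow{1}\cO$. After finitely many steps both maps vanish modulo $\fm$. The hypothesis then forces the remaining middle term to be zero. All the assertions follow from this decomposition.
\end{proof}

\begin{lem}\label{lem:base}
Let $X,Y$ be left $\Lambda$-lattices, $Z$ a right $\Lambda$-lattice, and $T$ a commutative $\cO$-algebra.
\begin{enumerate}
\item If $i\geqslant1$ and $\Ext_A^i(\overline X,\overline Y)=0$, then $\Ext^i_{\Lambda_T}(X_T,Y_T)=0$.
\item If $\Ext^1_A(\overline X,\overline Y)=0$, then $\Hom_\Lambda(X,Y)$ is free over $\cO$ and the natural map $\Hom_\Lambda(X,Y)_T\to\Hom_{\Lambda_T}(X_T,Y_T)$ is bijective.
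\item If $\Tor_1^A(\overline Z,\overline X)=0$, then $Z\otimes_\Lambda X$ is free over $\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a resolution $F\to X$ by finitely generated free $\Lambda$-modules. It splits over $\cO$, so $F_T$ is a free resolution of $X_T$. The complexes $\Hom_\Lambda(F,Y)$ and $Z\otimes_\Lambda F$ consist of finitely generated free $\cO$-modules, and their formation commutes with base change. Apply Lemma \ref{lem:three} to the first complex in degree $i$ for (1) and in degree $1$ for (2). Apply it to the second complex in degree $1$ for (3).
\end{proof}

The next lemma is the lifting theorem of \cite{G1,ADS}. We include the proof since our base ring is arbitrary.

\begin{lem}\label{lem:lift}
If $M\in\md A$ and $\Ext_A^2(M,M)=0$, then there is a $\Lambda$-lattice $X$ with $\overline X\cong M$.
\end{lem}

\begin{proof}
Let $m=\dim_kM$, and let $\rho_1:\Lambda\to\mathrm M_m(k)$ define the module structure. Suppose that $\rho_1$ has been lifted to an $\cO$-algebra homomorphism $\rho_j:\Lambda\to\mathrm M_m(\cO/\fm^j)$. Since $\Lambda$ is free over $\cO$, we can lift $\rho_j$ to an $\cO$-linear map $\rho':\Lambda\to\mathrm M_m(\cO/\fm^{j+1})$. Then
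$$c(a,b)=\rho'(a)\rho'(b)-\rho'(ab)$$
defines a Hochschild $2$-cocycle of $A$ with values in $\End_k(M)\otimes_k\fm^j/\fm^{j+1}$. The corresponding cohomology group is $\Ext_A^2(M,M)\otimes_k\fm^j/\fm^{j+1}=0$. Hence there is a $1$-cochain $g$ with
$$c(a,b)=ag(b)-g(ab)+g(a)b,$$
and $\rho_{j+1}=\rho'-g$ is multiplicative. It is unital because $\rho_{j+1}(1)$ is an idempotent congruent to $1$. The inverse limit of the $\rho_j$ makes $X=\cO^m$ into the required lattice.
\end{proof}

\begin{prop}\label{prop:semi}
Let ${}_A\omega_B$ be a semidualizing bimodule. Then there is a $\Lambda$-lattice $W$ with $\overline W\cong\omega$ such that $\Gamma=\End_\Lambda(W)^{op}$ is a family over $\cO$ with $\overline\Gamma\cong B$. For any $\fp\in\Spec\cO$, the $(\Lambda(\fp),\Gamma(\fp))$-bimodule $W(\fp)$ is semidualizing.
\end{prop}

\begin{proof}
The lattice $W$ exists by Lemma \ref{lem:lift}. By Lemma \ref{lem:base}, $\Gamma$ is free over $\cO$, we have $\Gamma(\fp)\cong\End_{\Lambda(\fp)}(W(\fp))^{op}$, and $W(\fp)$ has no self-extensions of positive degree over $\Lambda(\fp)$.

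Now apply the same lemma to the $\Gamma^{op}$-lattice $W$. It shows that $W(\fp)$ has no self-extensions of positive degree over $\Gamma(\fp)^{op}$, and that $\End_{\Gamma^{op}}(W)$ is free over $\cO$ and commutes with base change. The homothety $\Lambda\to\End_{\Gamma^{op}}(W)$ is a map of free $\cO$-modules which is bijective modulo $\fm$. So it is bijective, and it remains so on every fibre.
\end{proof}

\section{\bf Reduction to Codimension One}

We first show that the projectivity of a lifted module is governed by one element of the base ring. The algebra $A$ is arbitrary here.

\begin{thm}\label{thm:disc}
Let $(\cO,\fm,k)$ be a complete noetherian local ring, $\Lambda$ a family over $\cO$, and $A=\Lambda(\fm)$. Let $M\in\md A$ satisfy
$$\Ext_A^1(M,M\oplus A\oplus\nu M)=0=\Ext_A^2(M,M).$$
Then $M$ lifts to a lattice, and for any such lattice $X$ there is an element $d\in\cO$ such that the following hold for all $\fp\in\Spec\cO$.
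\begin{enumerate}
\item $X(\fp)$ is a projective $\Lambda(\fp)$-module if and only if $d\notin\fp$.
\item If $i\geqslant1$ and $\Ext_A^i(M,M)=0$, then $\Ext^i_{\Lambda(\fp)}(X(\fp),X(\fp))=0$.
\end{enumerate}
In particular, if $M$ is not projective, then $X(\fp)$ is not projective for some $\fp$ of height at most one.
\end{thm}

\begin{proof}
The lattice exists by Lemma \ref{lem:lift}, and (2) is Lemma \ref{lem:base}(1).

By Lemma \ref{lem:base}(2), both $X^*=\Hom_\Lambda(X,\Lambda)$ and $\End_\Lambda(X)$ are free over $\cO$ and commute with base change. In particular $X^*$ is a right lattice lifting $M^*$. Fact \ref{fa:basic}(2) gives $\Tor_1^A(M^*,M)=0$, so $X^*\otimes_\Lambda X$ is free over $\cO$ by Lemma \ref{lem:base}(3). Therefore the evaluation map
$$\sigma_X:X^*\otimes_\Lambda X\longrightarrow\End_\Lambda(X)$$
is a map of finitely generated free $\cO$-modules whose fibre at $\fp$ is $\sigma_{X(\fp)}$.

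By Fact \ref{fa:basic}(1), $X(\fp)$ is projective exactly when this fibre is bijective. If the two free modules have different ranks, this never happens, and we put $d=0$. Otherwise we choose bases and put $d=\det\sigma_X$. This proves (1).

If $M$ is not projective, then $d\in\fm$. By Krull's principal ideal theorem, a prime minimal over $d\cO$ has height at most one.
\end{proof}

We call $d$ a \textbf{discriminant} of $X$. We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a family over a commutative noetherian ring $\cO$, let $\fp\in\Spec\cO$ be such that $\Lambda(\fp)$ is symmetric, and let $2\leqslant N\leqslant\infty$. If $\Lambda(\fq)$ satisfies $(\mathrm T_N)$ for every prime $\fq\subseteq\fp$ of height at most one, then so does $\Lambda(\fp)$. In particular,
$$\sei\Lambda(\fp)\leqslant\sup\{2,\ \sei\Lambda(\fq)\mid\fq\subseteq\fp,\ \height\fq\leqslant1\}.$$
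\end{thm}

\begin{proof}
Suppose that $L$ is an extension field of $\kappa(\fp)$ and that $M\in\md\Lambda_L$ is non-projective with $\Ext^i(M,M)=0$ for $1\leqslant i\leqslant N$. By \cite[$0_{\rm III}$, 10.3.1]{EGA} there is a flat local homomorphism from $\cO_{\fp}$ to a noetherian local ring $\cO'$ with residue field $L$. Replacing $\cO'$ by its completion, we may assume that it is complete.

The closed fibre of the family $\Lambda_{\cO'}$ is the symmetric algebra $\Lambda_L$. Thus $\Lambda_L$ is injective and $\nu M\cong M$. Since $N\geqslant2$, Theorem \ref{thm:disc} applies. It gives a prime $\fq'$ of $\cO'$ of height at most one and a non-projective module $M'$ over $\Lambda_{\kappa(\fq')}$ with $\Ext^i(M',M')=0$ for $1\leqslant i\leqslant N$.

Let $\fq$ be the contraction of $\fq'$ to $\cO$. Then $\fq\subseteq\fp$, and $\height\fq\leqslant\height\fq'\leqslant1$ by the going-down property of flat maps. As $\kappa(\fq')$ is an extension field of $\kappa(\fq)$, the algebra $\Lambda(\fq)$ does not satisfy $(\mathrm T_N)$. This is a contradiction.
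\end{proof}

For semidualizing bimodules we get the following description of the locus where left-right symmetry fails.

\begin{cor}\label{cor:semi}
In the situation of Proposition \ref{prop:semi}, assume that $A$ is symmetric. Then there is $d\in\cO$ with the following property. For any $\fp\in\Spec\cO$, the bimodule $W(\fp)$ is right semi-tilting, the algebra $\Gamma(\fp)$ has infinite dominant dimension, and the following statements are equivalent.
\begin{enumerate}
\item $W(\fp)$ is left semi-tilting.
\item $\Gamma(\fp)$ is self-injective.
\item $d\notin\fp$.
\end{enumerate}
\end{cor}

\begin{proof}
Lift a generator of the left $A$-module $DA\cong A$ to $\Hom_{\cO}(\Lambda,\cO)$. The resulting map $\Lambda\to\Hom_{\cO}(\Lambda,\cO)$ is bijective modulo $\fm$, hence bijective. So every $\Lambda(\fp)$ is self-injective.

Put $V=W(\fp)$. By Proposition \ref{prop:semi} and Lemma \ref{lem:generator}, $V$ is right semi-tilting, and it is a generator-cogenerator without self-extensions of positive degree. By M\"uller's theorem \cite{Mu}, its endomorphism algebra has infinite dominant dimension.

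Let $d$ be a discriminant of $W$. By Lemma \ref{lem:generator} and Theorem \ref{thm:disc}, each of (1) and (3) is equivalent to the projectivity of $V$. If $V$ is projective, then $\Gamma(\fp)$ is Morita equivalent to $\Lambda(\fp)$, and (2) holds. Conversely, assume (2) and let $V\to I$ be an injective envelope. The monomorphism $\Hom(V,V)\to\Hom(V,I)$ splits. Since $I\in\add V$, the map $V\to I$ splits as well. Thus $V$ is injective, and so it is projective.
\end{proof}

A finite-dimensional commutative Gorenstein algebra is symmetric. The next result gives a class of such algebras for which the conclusion of \cite[Theorem 4.6]{LH} is correct. It should be compared with the examples of \cite{BM}.

\begin{cor}\label{cor:ci}
Let $\Lambda$ be a commutative family over $\cO$ such that $\Lambda(\fp)$ is Gorenstein and $\Lambda(\fq)$ is locally a complete intersection for all $\fq\subseteq\fp$ of height at most one. Then any $M\in\md\Lambda(\fp)$ with $\Ext^1(M,M)=\Ext^2(M,M)=0$ is projective.
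\end{cor}

\begin{proof}
A finite algebra over a field which is locally a complete intersection remains so after extension of the field. Over an artinian local complete intersection, $\Ext^2(M,M)=0$ implies that $M$ is free \cite[Theorem 4.2]{AB}. So the fibres $\Lambda(\fq)$ satisfy $(\mathrm T_2)$, and Theorem \ref{thm:main} applies.
\end{proof}

We also get a restriction on a smallest commutative counterexample, should one exist.

\begin{cor}
Let $R$ be a finite-dimensional commutative Gorenstein algebra which does not satisfy $(\mathrm T_\infty)$, and assume that its dimension is minimal among all such algebras over all fields. If $R=\Lambda(\fp)$ for a commutative family $\Lambda$, then there is a prime $\fq\subseteq\fp$ of height at most one such that $\Lambda_L$ is local for every extension field $L$ of $\kappa(\fq)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, some $\Lambda(\fq)$ with $\fq\subseteq\fp$ and $\height\fq\leqslant1$ does not satisfy $(\mathrm T_\infty)$. It is self-injective, by the argument at the start of the proof of Corollary \ref{cor:semi} applied over $\cO_{\fp}$. Over an algebraic closure of $\kappa(\fq)$ it is a product of local Gorenstein algebras, and one of the factors does not satisfy $(\mathrm T_\infty)$. By minimality there is only one factor. Its residue field is the ground field, so it remains local over all larger fields. The assertion follows.
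\end{proof}

\section{\bf Hecke Algebras of Type $A$}

For a commutative ring $T$ and a unit $q\in T$, let $H_n(T,q)$ be the $T$-algebra with generators $t_1,\dots,t_{n-1}$, the braid relations of $S_n$, and the relations $(t_i-q)(t_i+1)=0$. It is free of rank $n!$ over $T$, commutes with base change, and is symmetric \cite{Ma}. We use the following known results.

\begin{Fa}\label{fa:hecke}
Let $L$ be a field and $0\neq q\in L$.
\begin{enumerate}
\item If $1+q+\dots+q^{i-1}\neq0$ for all $1\leqslant i\leqslant n$, then $H_n(L,q)$ is semisimple \cite[Chapter 3]{Ma}.
\end{enumerate}
Now let $L$ be algebraically closed of characteristic zero, and let $q$ be a primitive $e$-th root of unity with $e\geqslant2$. Let $B_e$ be the principal block of $H_e(L,q)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item $B_e$ is a Brauer tree algebra whose tree is a line with $e-1$ edges and no exceptional vertex \cite{U}.
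\item Each block of $H_n(L,q)$ has a weight $w\geqslant0$ with $ew\leqslant n$, and blocks of weight zero are simple algebras \cite[Chapter 5]{Ma}.
\item A block of weight $w\geqslant1$ is derived equivalent to the wreath product $B_e^{\otimes w}\rtimes S_w$. Indeed, blocks of equal weight are derived equivalent \cite[Section 7]{CR}, and a Rouquier block of weight $w$ is Morita equivalent to this wreath product \cite{CM,Ev}.
\end{enumerate}
\end{Fa}

By Rickard \cite{R1}, a derived equivalence between self-injective algebras induces a triangle equivalence of their stable categories. It therefore preserves non-projectivity and the groups $\Ext^i$ with $i\geqslant1$.

\begin{lem}\label{lem:period}
There is an isomorphism $\Omega^{2e-2}(B_e)\cong B_e$ in the stable category of $B_e$-bimodules.
\end{lem}

\begin{proof}
By \cite{R1}, $B_e$ is derived equivalent to the symmetric Nakayama algebra $B'$ with $e-1$ simple modules and Loewy length $e$. The second bimodule syzygy of $B'$ is the twist of $B'$ by the rotation of its cyclic quiver through $e$ steps \cite{EH}. The $(e-1)$-st power of this rotation is the identity, so $\Omega^{2e-2}(B')\cong B'$. By \cite{R2}, there is a derived equivalence of the enveloping algebras taking $B'$ to $B_e$. These enveloping algebras are self-injective, and the assertion follows.
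\end{proof}

The following argument with invariant cohomology classes is of the kind used in \cite{L}. We keep track of their degrees.

\begin{lem}\label{lem:wreath}
Let $B$ be a symmetric algebra over an algebraically closed field $L$ of characteristic zero. Assume that $\Omega^r(B)\cong B$ in the stable category of bimodules, with $r\geqslant2$ even. Let $M$ be a non-projective finitely generated module over $E=B^{\otimes w}\rtimes S_w$.
\begin{enumerate}
\item $\Ext_E^i(M,M)\neq0$ for some $1\leqslant i\leqslant rw$.
\item If $w=1$, then $\Ext_E^{r-1}(M,M)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The given isomorphism defines a class $\chi\in\HH^r(B)$. For $U,U'\in\md B$, multiplication by $\chi$ is a bijection $\Ext_B^i(U,U')\to\Ext_B^{i+r}(U,U')$ for all $i\geqslant1$. Hence $\Ext_B^*(U,U')$ is finitely generated over $L[\chi]$.

Put $C=B^{\otimes w}$, and let $\chi_j\in\HH^r(C)$ be the class $\chi$ in the $j$-th factor. These classes have even degree. So they commute, and $S_w$ permutes them without signs. Let the polynomial ring $P=L[\chi_1,\dots,\chi_w]$ act through $\HH^*(C)$. The simple $C$-modules are outer tensor products of simple $B$-modules. By the K\"unneth formula, $\Ext_C^*(U,U')$ is finitely generated over $P$ when $U$ and $U'$ are simple. Since $P$ is noetherian, induction on the length gives the same for all $U,U'\in\md C$.

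Let $s_1,\dots,s_w\in P$ be the elementary symmetric polynomials, so that $s_j$ has degree $rj$. The canonical map $\HH^*(C)\to\Ext_C^*(M,M)$ is $S_w$-equivariant. As $L$ has characteristic zero, it takes $s_j$ into
$$\Ext_C^{rj}(M,M)^{S_w}=\Ext_E^{rj}(M,M).$$
Suppose that these groups vanish for $1\leqslant j\leqslant w$. The action of $\HH^*(C)$ on $\Ext_C^*(M,C/\rad C)$ factors through $\Ext_C^*(M,M)$. Thus $\Ext_C^*(M,C/\rad C)$ is finitely generated over the finite-dimensional algebra $P/(s_1,\dots,s_w)$, and $\pd_CM<\infty$. Since $C$ is self-injective, $M$ is projective over $C$. By averaging over $S_w$, it is projective over $E$, which is a contradiction.

(2) We have $\Omega^rM\cong M$ in the stable category. By Fact \ref{fa:basic}(3),
$$\Ext_B^{r-1}(M,M)\cong\sHom_B(\Omega^rM,\Omega M)\cong\sHom_B(M,\Omega M)\cong D\sEnd_B(M)\neq0.\qedhere$$
\end{proof}

\begin{prop}\label{prop:zero}
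If $K$ has characteristic zero, $0\neq q\in K$ and $n\geqslant2$, then $\sei H_n(K,q)\leqslant2n-3$.
\end{prop}

\begin{proof}
Let $L$ be an algebraically closed extension field of $K$, and let $M$ be a non-projective finitely generated $H_n(L,q)$-module. By Fact \ref{fa:hecke}(1), $q$ is a primitive $e$-th root of unity with $2\leqslant e\leqslant n$. Passing to a direct summand, we may assume that $M$ belongs to a block of weight $w\geqslant1$. By Fact \ref{fa:hecke}(4), we may replace $M$ by a non-projective module over $B_e^{\otimes w}\rtimes S_w$ with the same self-extension groups of positive degree.

Lemma \ref{lem:period} allows us to apply Lemma \ref{lem:wreath} with $r=2e-2$. If $w=1$, there is a non-zero self-extension in degree $2e-3\leqslant2n-3$. If $w\geqslant2$, there is one in a positive degree which is at most
$$(2e-2)w\leqslant2n-2w\leqslant2n-4.\qedhere$$
\end{proof}

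Theorem \ref{thm:main} now removes the restriction on the characteristic.

\begin{thm}\label{thm:hecke}
Let $K$ be any field, $0\neq q\in K$ and $n\geqslant3$. If $M\in\md H_n(K,q)$ and $\Ext^i(M,M)=0$ for $1\leqslant i\leqslant2n-3$, then $M$ is projective.
\end{thm}

\begin{proof}
Put $\cO=\mathbb Z[v,v^{-1}]$ and $\Lambda=H_n(\cO,v)$. Let $\fp$ be the kernel of the map $\cO\to K$ with $v\mapsto q$. Then $\Lambda(\fp)$ is symmetric and $H_n(K,q)$ is one of its scalar extensions. Since $2n-3\geqslant2$, it suffices by Theorem \ref{thm:main} to show that $\Lambda(\fq)$ satisfies $(\mathrm T_{2n-3})$ for every prime $\fq$ of height at most one.

If $\kappa(\fq)$ has characteristic zero, this is Proposition \ref{prop:zero}. Otherwise $\fq$ contains a prime number $p$, and so $\fq=p\cO$. In this case $\kappa(\fq)=\mathbb F_p(v)$ with $v$ transcendental. By Fact \ref{fa:hecke}(1), every scalar extension of $\Lambda(\fq)$ is semisimple, and the condition holds trivially.
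\end{proof}

The following example shows that the bound cannot be improved.

\begin{exa}
Let $n\geqslant3$ and let $q\in\mathbb C$ be a primitive $n$-th root of unity. Number the indecomposable projective $B_n$-modules $P_1,\dots,P_{n-1}$ along the Brauer line, and let $U$ be the top of $P_1$. By Green's walk around the tree \cite{G2}, the terms in degrees $0,\dots,2n-3$ of the minimal projective resolution of $U$ are
$$P_1,\ P_2,\ \dots,\ P_{n-1},\ P_{n-1},\ \dots,\ P_2,\ P_1.$$
So $U$ is not projective, while $\Ext^i(U,U)=0$ for $1\leqslant i\leqslant2n-4$. Therefore $\sei H_n(\mathbb C,q)=2n-3$.
\end{exa}

\begin{cor}
Let $H=H_n(K,q)$ be as in Theorem \ref{thm:hecke}.
\begin{enumerate}
\item Every semidualizing bimodule ${}_H\omega_B$ is a progenerator on both sides. In particular, it is left and right semi-tilting.
\item If $M\in\md H$ is not projective, then $\End_H(H\oplus M)$ has dominant dimension at most $2n-2$.
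\end{enumerate}
\end{cor}

\begin{proof}
(1) By Lemma \ref{lem:generator} and Theorem \ref{thm:hecke}, ${}_H\omega$ is a progenerator. Morita theory gives the same for $\omega_B$.

(2) By \cite{Mu}, the dominant dimension is $1+\inf\{i\geqslant1\mid\Ext_H^i(M,M)\neq0\}$. Now apply Theorem \ref{thm:hecke}.
\end{proof}

\begin{rem}
For the group algebra $KS_n$, the bound $2n-2$ can also be obtained from Venkov's classical argument with the Chern classes of a faithful complex representation of dimension $n-1$. The proof of Theorem \ref{thm:hecke} uses no cohomology classes in positive characteristic. It only needs the Hecke algebras in characteristic zero and the semisimplicity of the generic Hecke algebra modulo $p$.
\end{rem}

\end{document}
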